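# The multiparticle hopping asymmetric diffusion model converges to the KPZ fixed point and the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee computed the law of one particle in the multiparticle hopping asymmetric diffusion model (MADM), as a first step towards Tracy–Widom asymptotics. We determine the space-time scaling limit of this model. For all $\tau\in(0,1)$ and $p\in[0,1]$, at every density, and from general initial data, it converges to the KPZ fixed point. Its natural coupling converges to the directed landscape. The proof uses an exact self-duality that approximates the indicator of one configuration lying to the left of another.

## 1. Introduction

### 1.1 The model

Fix $\tau\in(0,1)$ and $p,q\ge0$ with $p+q=1$. Put
$$[k]=\frac{1-\tau^k}{1-\tau},\qquad r_k=\frac1{[k]},\qquad l_k=\frac{\tau^{k-1}}{[k]}.$$
In the MADM [SW, AKK], a site holding at least $k$ particles sends $k$ of them one step right at rate $pr_k$, and one step left at rate $ql_k$. In Lee's notation $\tau=\lambda/\mu$. The case $\tau>1$ reduces to ours by reflection.

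A configuration is a weakly increasing sequence $(x_n)_{n\in I}$, where $I=[n_-,n_+]\cap\mathbb Z$ is finite. Particles at $\pm\infty$ are allowed and never move. The map $x_n\mapsto x_n+n$ gives the two-sided PushASEP, so our results apply to that model too.

We use the following *label coupling*. Each label $n$ has Poisson clocks of rates $p$ and $q$, whose rings carry independent uniform marks in $[0,1]$. When the first clock rings, let $k$ be the number of particles at $x_n$ with labels $\ge n$. They move right if the mark is at most $r_k$. The second clock acts in the same way with labels $\le n$, the threshold $l_k$, and a left move.

### 1.2 Previous results

* Lee [L1, Theorem 3.7] gave a contour integral formula for the law of one particle, for arbitrary finite initial data. He later found a Fredholm determinant for infinitely many particles started at one site [L2].
* The strongest asymptotic result I know for these rates is due to Barraquand and Corwin [BC]. They proved one-point GUE Tracy–Widom limits for the associated exclusion process with step initial data. In our notation their bulk theorem assumes $q>p$ and $\rho/(1+\rho)>2\tau/(1+\tau)$, where $\rho$ is the density. Their process has a reservoir, so its boundary condition differs from Lee's and ours.
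* For related $q$-deformed systems, Vető [Ve1, Ve2] proved one-point Tracy–Widom and Baik–Ben Arous–Péché (BBP) limits.
* Convergence to the KPZ fixed point [MQR] or the directed landscape [DOV] is known for several determinantal models, for the KPZ equation and two solvable polymers [QS, Vi, Wu, Zh], and for ASEP and the stochastic six-vertex model [QS, ACH]. See [DZ] for further cases.

To my knowledge, no multi-point limit and no limit from general initial data was known for the MADM with $\tau\in(0,1)$.

### 1.3 New results

Fix $\rho>0$ and put $\alpha=\rho/(1+\rho)$. The flux is
$$j(\rho)=\sum_{k\ge1}\omega_k\alpha^k,\qquad \omega_k=k(pr_k-ql_k).$$
The sequence $kr_k$ is strictly increasing and $kl_k$ is strictly decreasing. Therefore
$$j(\rho)=(p-q)\rho+\sum_{k\ge1}(\omega_{k+1}-\omega_k)\frac{\rho^{k+1}}{(1+\rho)^k}\tag{1}$$
has $j''>0$. Write $j,j',j''$ for the values at $\rho$, and set
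$$m=\rho j'-j>0,\qquad T=\frac{2\varepsilon^{-3}}{j''\rho^2(1+\rho)^2},\qquad \Lambda=\frac{2\varepsilon^{-2}}{1+\rho},\qquad n(t,u)=\lfloor mtT+u\Lambda\rfloor .$$
The *time-$t$ profile* of a configuration is the function $u\mapsto\varepsilon(\rho x_n-n-jtT)$, where $n=n(t,u)$. We call $u$ the *location* of the label $n$ at time $t$. Let
$$\mathfrak h^\varepsilon_t(u)=\varepsilon\big(\rho\,x_n(tT)-n-jtT\big),\qquad n=n(t,u),$$
with the value $-\infty$ if $n\notin I$.

Let $\mathcal L$ be the directed landscape. The KPZ fixed point started from an upper semicontinuous $f:\mathbb R\to[-\infty,\infty)$, independent of $\mathcal L$, is
$$\mathfrak h_t(u)=\sup_y\{f(y)+\mathcal L(y,0;u,t)\}.\tag{2}$$
*Hypograph convergence* $f_\varepsilon\to f$ means that, for each $u$, we have $\limsup f_\varepsilon(u_\varepsilon)\le f(u)$ for all $u_\varepsilon\to u$, and $f_\varepsilon(u_\varepsilon)\to f(u)$ for some $u_\varepsilon\to u$.

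**Theorem 1.** Let $\tau\in(0,1)$, $p\in[0,1]$, $\rho>0$ and $t_*>0$. Assume $n_+\ge mt_*T$ and $|n_\pm|\le\varepsilon^{-C}$ for some $C$. Suppose that:

* $\mathfrak h_0^\varepsilon\Rightarrow f$ in the hypograph topology, with $f\not\equiv-\infty$ almost surely;
* $\mathfrak h^\varepsilon_0(u)\le C_\varepsilon+M|u|$ for all $u$, with $M$ constant and $C_\varepsilon$ tight.

Then for $0<t_1<\dots<t_k<t_*$,
$$(\mathfrak h^\varepsilon_{t_1},\dots,\mathfrak h^\varepsilon_{t_k})\Rightarrow(\mathfrak h_{t_1},\dots,\mathfrak h_{t_k})$$
in the hypograph topology. This holds jointly with $\mathfrak h^\varepsilon_{t_i}(u_\varepsilon)\Rightarrow\mathfrak h_{t_i}(u)$ for any finitely many deterministic sequences $u_\varepsilon\to u$.

For example, start particles $1,\dots,N$ at the origin, with $(m+\delta)s\le N\le s^C$ for some $\delta>0$. Then for every $\rho>0$,
$$\frac{\rho\,\big(x_{\lfloor ms\rfloor}(s)-j's\big)}{\big(j''\rho^2(1+\rho)^2s/2\big)^{1/3}}\Rightarrow \text{GUE Tracy–Widom}\qquad(s\to\infty),$$
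and nearby particles converge to the parabolic Airy$_2$ process. The data $x_n=\lfloor n/\rho\rfloor$ give the Airy$_1$ process. Independent geometric gaps give the Baik–Rains law.

Now take $I=[-\varepsilon^{-4},\varepsilon^{-4}]\cap\mathbb Z$ and use the label coupling. For $s<t$, let $n=n(s,y)$ and $n'=n(t,u)$. At time $sT$, put the labels $\ge n$ at $0$ and the others at $-\infty$. In this system define
$$\mathcal L^\varepsilon(y,s;u,t)=\varepsilon\big(\rho\,x_{n'}(tT)-(n'-n)-j\,(t-s)T\big).$$

**Theorem 2.** $\mathcal L^\varepsilon\Rightarrow\mathcal L$ in finite-dimensional distributions. Jointly with this, the coupled evolutions of finitely many deterministic initial data as in Theorem 1 converge in finite-dimensional distributions to (2), with the same $\mathcal L$.

We do not claim locally uniform convergence.

### 1.4 Method and conventions

We follow Virág's idea [Vi] that BBP statistics characterize the KPZ fixed point. His convergence theorem uses the composition law of polymers, which the MADM lacks. Proposition 3 replaces it, and plays the role that skew time reversal has in [QS]. Product duality functions of the same shape appear in [FKZ]. Here the point is to use one that is almost an indicator.

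The integral in Section 3 is of the type used in [BCS]. Without the auxiliary sweeps defined below, (8) is a form of the determinant in [L2]. The function $\vartheta$ in Section 5 comes from [TW]. Lemmas 4 and 5 allow us to treat all parameters.

Throughout, $\ell=\lceil\log^2(1/\varepsilon)\rceil$, and $\mathrm{err}$ denotes a quantity that is $O(\varepsilon^a)$ for every $a$. Tightness is meant as $\varepsilon\to0$. Every contour integral includes the factor $1/(2\pi i)$. We write $(z;\tau)_k=\prod_{0\le i<k}(1-z\tau^i)$.

## 2. An exact duality

In this section $I=\{1,\dots,N\}$. Let $H_Y(x)=\#\{n:y_n\le x\}$, order configurations coordinatewise, and define
$$D(Y,Z)=\mathbf 1\{Y\le Z\}\prod_{n=1}^N\frac{1-\tau^{H_Y(z_n)-n+1}}{1-\tau^{N-n+1}}.$$
Put $y_n^+=y_{(n+\ell)\wedge N}$ and $z^-_n=z_{(n-\ell)\vee1}$. The conditions $Y^+\le Z$ and $Y\le Z^-$ are equivalent, and they make every factor at least $1-\tau^\ell$. Hence
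$$\mathbf 1\{Y^+\le Z\}-N\tau^\ell\le D(Y,Z)\le\mathbf 1\{Y\le Z\}.\tag{3}$$

Let $P_s$ be the MADM semigroup. For $a\in(0,1)$ we define another Markov kernel $Q_a(Y,Z)$, called a *sweep*. A pointer starts in the state $(n,x)=(1,y_1)$. In state $(n,x)$, let $A=H_Y(x)-n+1$. With probability
$$\pi_A=\frac{a(1-\tau^A)}{1-a\tau^A}$$
set $z_n=x$ and increase $n$ by one. Otherwise increase $x$ by one. Stop when $z_N$ has been set.

**Proposition 3.** The kernels $P_s$ and $Q_a$ are doubly stochastic, and their transposes are their mirror images. All the kernels $P_s$ and $Q_a$ commute with each other and with $D$. In particular,
$$\mathbb E\,D(Y_s,Z)=\mathbb E\,D(Y,Z^*_s),\tag{4}$$
where $Y_s$ is the MADM started from $Y$, and $Z_s^*$ is the mirror-image process started from $Z$.

*Proof.* **Transposes.** Reversing a right jump of $k$ particles gives a left jump of $k$ particles. The total jump rate is invariant under reflection. This proves the first claim for $P_s$.

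For $Y\le Z$, let $A_x=\#\{n:y_n\le x\le z_n\}$ and $B_x=\#\{n:y_n\le x<z_n\}$. Then
$$Q_a(Y,Z)=\prod_x\pi_1\cdots\pi_{A_x}\ \prod_x\frac{1-\pi_{B_x}}{\pi_1\cdots\pi_{B_x}}.$$
This is unchanged if we exchange $Y$ and $Z$ and reflect both.

**Eigenfunctions.** Let $b(\xi,\xi')=(1+\tau)\xi-\xi\xi'-\tau$. For $0<|\xi_i|\le1$, define on $\mathbb Z^N$
$$\Psi_\xi(y)=\sum_{\sigma\in S_N}\operatorname{sgn}\sigma\prod_{i<k}b(\xi_{\sigma(k)},\xi_{\sigma(i)})\prod_i\xi_{\sigma(i)}^{y_i}.$$
Let $S_i$ be the shift $y_i\mapsto y_i+1$. Pairing permutations that differ by the transposition $(i,i+1)$ shows that $b(S_i,S_{i+1})\Psi_\xi$ is antisymmetric in $y_i,y_{i+1}$. The same holds after applying any function of the shifts that is symmetric in $S_i,S_{i+1}$.

Suppose a function $h$ has this property within a block of $A$ consecutive coordinates, all equal to $x$. Let $h_k$ be its value when the first $k$ of them are raised to $x+1$. Then $(1+\tau)h_k=h_{k+1}+\tau h_{k-1}$, so
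$$h_1-h_0=r_A(h_A-h_0),\qquad h_{A-1}-h_A=l_A(h_0-h_A).\tag{5}$$
Thus, on ordered configurations, the MADM generator acts on $\Psi_\xi$ as $\sum_i(pS_i+qS_i^{-1}-1)$. Its eigenvalue is $\sum_i(p\xi_i+q/\xi_i-1)$.

For the sweep, put $\beta=(1-a)/(1-a\tau)$ and $R_i=(1-\beta)(1-\beta S_i)^{-1}$. In state $(n,x)$, evaluate $h=R_n\cdots R_N\Psi_\xi$ at
$$(z_1,\dots,z_{n-1},x\vee y_n,\dots,x\vee y_N).$$
If $A=0$, this value does not change at the next step. Otherwise it changes from $h_0$ to $h_A$ if the pointer moves, and to $h_0-\frac\beta{1-\beta}(h_1-h_0)$ if $z_n$ is set. Since $1-\pi_A=\pi_Ar_A\beta/(1-\beta)$, it is a bounded martingale by (5). Therefore
$$Q_a\Psi_\xi=\prod_i\frac{1-\beta}{1-\beta\xi_i}\,\Psi_\xi .$$

**Commutation.** Take Lee's transition formula [L1, Theorem 2.4] at time zero, reflect space, and invert the spectral variables. It states that for each $Z$ there is a finite complex measure $\mu_Z$, on a torus with all radii in $(\tau,1)$, such that
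$$\mathbf 1\{Y=Z\}=\int\Psi_\xi(Y)\,\mu_Z(d\xi)\qquad\text{for all ordered }Y.$$
We may apply our kernels under the integral, because leftward displacements have all exponential moments. So they commute with each other.

Finally, $0\le a^{-N}Q_a\le1$, and $a^{-N}Q_a\to(\tau;\tau)_ND$ as $a\to0$. Dominated convergence and double stochasticity show that $D$ commutes with them too. ∎

These identities extend to $Y$ with some entries $-\infty$ and $Z$ with some entries $+\infty$. Indeed, particles placed far away stay far away, and do not interact with the rest, with probability tending to one.

## 3. A Fredholm determinant

Apply $P_sQ_{a_1}\cdots Q_{a_k}$ to $N$ particles at the origin. Let $H_N$ be the number that end in $(-\infty,x]$. Put $\Pi_K(x)=\mathbb P(H_K=K)$, and $\Pi_K=1$ for $K\le0$.

For $h\in\{0,1,\dots,\infty\}$, let $(h)_K=\prod_{0\le i<K}(1-\tau^{h-i})$. This is nonnegative and nonincreasing in $K$, and
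$$1-\frac{\tau^{h-K}}{1-\tau}\le(h)_K\le\mathbf 1\{h\ge K\}.\tag{6}$$
Use Proposition 3 with $Z$ consisting of $K$ particles at $x$ and $N-K$ at $+\infty$. It gives $\mathbb E(H_N)_K=(N)_K\Pi_K$. If $H$ is a subsequential limit in law of $H_N$, then
$$\Pi_K=\mathbb E(H)_K.$$
So $\Pi_K$ is nonincreasing in $K$. Also $\Pi_K\le\mathbb P(H_N\ge K)\le\Pi_{K-\ell}+\mathrm{err}$ for $N\ge K$.

A *forward test* based at $(n_0,y)$ is obtained by putting the labels $\ge n_0$ at $y$ and the others at $-\infty$, and then applying finitely many sweeps, possibly none. A *dual test* based at $(n_1,z)$ is the mirror notion: the labels $\le n_1$ start at $z$, the others at $+\infty$, and we apply transposed sweeps.

Let $Y$ and $Z$ be independent tests of these two kinds. By Proposition 3 we can move all the sweeps to $Y$. Then (3) gives
$$\Pi_{K+\ell}(x)-\mathrm{err}\le\mathbb E\,D(Y_s,Z)\le\Pi_{K-\ell}(x)+\mathrm{err},\tag{7}$$
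where $K=n_1-n_0+1$, $x=z-y$, and $\Pi$ uses the sweep parameters of both tests.

Put
$$\xi(w)=\frac{1-\tau w}{1-w},\qquad F(w)=\frac{\xi(w)^{-x}e^{s(p\xi(w)+q/\xi(w)-1)}}{1-\tau w}\prod_{i=1}^k\frac{1-w}{1-w/a_i}.$$
Let $\Gamma$ be any positively oriented circle enclosing $[0,1]$, with $1/\tau$ outside. For $y_1\le\dots\le y_K$,
$$\mathbf 1\{y_K\le x\}=\oint_{\Gamma^K}\prod_{i<n}\frac{w_n-w_i}{w_n-\tau w_i}\prod_i\frac{\xi(w_i)^{y_i-x}\,dw_i}{w_i(1-\tau w_i)}.$$
To see this when $y_K>x$, expand the $w_K$ contour to infinity. Otherwise take the residues at $w_1=0,w_2=0,\dots$ in turn.

We have
$$b(\xi(w),\xi(w'))=\frac{(1-\tau)(\tau w-w')}{(1-w)(1-w')}.$$
So the symmetrization of the integrand is a multiple of $\Psi_{\xi(w_1),\dots,\xi(w_K)}(y)$. Take $\Gamma=\{|\xi|=R\}$ with $\tau<R<1$, and apply the kernels. Each sweep contributes $(1-\beta)/(1-\beta\xi(w))=(1-w)/(1-w/a)$ per variable. At $y=0$ we obtain
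$$\Pi_K=\oint_{\Gamma^K}\prod_{i<n}\frac{w_n-w_i}{w_n-\tau w_i}\prod_i\frac{F(w_i)dw_i}{w_i}
=\frac{(\tau;\tau)_K}{\tau^{\binom K2}K!}\oint_{\Gamma^K}\det\Big[\frac{F(w_i)}{w_n-\tau w_i}\Big]\,dw .$$
The second equality uses Cauchy's determinant and the identity [Ma, III.1.4]
$$\sum_\sigma\prod_{i<n}\frac{w_{\sigma(i)}-\tau w_{\sigma(n)}}{w_{\sigma(i)}-w_{\sigma(n)}}=[1][2]\cdots[K].$$

Now deform $\Gamma$ to the boundary of $\Omega=\{|w|<R_0\}$, with $R_0$ slightly less than $1/\tau$. The $q$-binomial theorem gives
$$\mathbb E(\zeta;\tau)_H=\sum_{K\ge0}\frac{(-\zeta)^K\tau^{\binom K2}}{(\tau;\tau)_K}\Pi_K=\det(1-\zeta\mathcal A),\qquad \mathcal A\psi(v)=\oint_\Gamma\frac{F(w)\psi(\tau w)}{w-v}dw,\tag{8}$$
where $\mathcal A$ acts on the holomorphic functions in $L^2(\Omega)$.

We need a version of (8) on a contour $\gamma$ that may cross $\tau\gamma$. Let $\gamma\subset\Omega$ be a positively oriented, piecewise smooth Jordan curve without cusps. Assume it encloses $1,a_1,\dots,a_k$, and that $0$ is outside it. Let $\chi$ be the indicator of its exterior, and put $c_{w'}(v)=1/(w'-v)$.

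Let $\mathcal M\psi(v)$ be the average of $\psi$ around $\tau v$ against a smooth radial density of small radius $d$. Thus $\mathcal M\psi(v)=\psi(\tau v)$ whenever $\psi$ is holomorphic in that disc.

**Lemma 4.** For $\zeta<0$ and small $d$,
$$\mathbb E\frac1{(\zeta\tau^H;\tau)_\infty}=\det(1-\mathcal K)_{L^2(\gamma)},\qquad \mathcal K(v,w')=\zeta F(v)\,\mathcal M\psi_{w'}(v),$$
where $\psi_{w'}\in L^1(\Omega)$ is holomorphic for $|v|<\operatorname{dist}(0,\gamma)$ and satisfies
$$\psi_{w'}=c_{w'}+\chi\,\mathcal K(\cdot,w').\tag{9}$$

*Proof.* Fix $r_0<\operatorname{dist}(0,\gamma)$ and take $d<(1-\tau)r_0$. Let $\mathcal H$ consist of the functions in $L^2(\Omega)$ that are holomorphic for $|v|<r_0$. Define
$$\mathcal A_0\psi=\chi F\mathcal M\psi,\qquad \mathcal X\psi=(F\mathcal M\psi)|_\gamma,\qquad \mathcal Yh=\oint_\gamma h(w')c_{w'}\,dw'.$$
The operators $\mathcal A_0$ and $\mathcal X$ are trace class, since $\mathcal M$ has a smooth kernel. The operator $\mathcal Y:L^2(\gamma)\to\mathcal H$ is bounded.

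Put $\widehat{\mathcal A}=\mathcal A_0+\mathcal Y\mathcal X$. If $\psi$ is holomorphic for $|v|<r$, then $\widehat{\mathcal A}\psi$ is holomorphic in $\Omega\cap\{|v|<(r-d)/\tau\}$, because the jumps of its two terms across $\gamma$ cancel. Hence a power of $\widehat{\mathcal A}$ maps $\mathcal H$ into the functions holomorphic on $\Omega$. On those functions $\widehat{\mathcal A}=\mathcal A$, by Cauchy's theorem. The two operators therefore have the same nonzero eigenvalues with multiplicity, and the same Fredholm determinant.

Similarly, $\mathcal A_0$ is nilpotent on the functions that vanish for $|v|<r_0$. On the quotient it acts as $\psi\mapsto F\psi(\tau\,\cdot)$. This is triangular in the monomial basis, with diagonal $1,\tau,\tau^2,\dots$. So $\det(1-\zeta\mathcal A_0)=(\zeta;\tau)_\infty\ne0$, and
$$\det(1-\zeta\mathcal A)=(\zeta;\tau)_\infty\det\big(1-\zeta\mathcal X(1-\zeta\mathcal A_0)^{-1}\mathcal Y\big).$$
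Together with (8), this gives the claim with
$$\psi_{w'}=c_{w'}+(1-\zeta\mathcal A_0)^{-1}\zeta\chi F\mathcal Mc_{w'}.$$
Iterating (9) extends its holomorphy up to the radius $\operatorname{dist}(0,\gamma)$. ∎

## 4. Contours of descent

Let $\phi(w)=w/(1-w)$ and
$$E(w)=\sum_{k\ge1}(pr_k-ql_k)w^k=(1-\tau)\Big[p\sum_{i\ge0}\phi(\tau^iw)-\frac q\tau\sum_{i\ge1}\phi(\tau^iw)\Big].$$
The second expression continues $E$ meromorphically. It also gives $E(w)-E(\tau w)=p\xi+q/\xi-1$. Define
$$G(w)=m\log w+j'\log(1-w)+E(w)+\text{const},\qquad G(\alpha)=0,\qquad U=\operatorname{Re}G.$$
Since $wG'(w)=j(\phi(w))-j(\rho)-j'(\rho)(\phi(w)-\rho)$, we have
$$TG(\alpha e^{\varepsilon W})=W^3/3+O(\varepsilon|W|^4).\tag{10}$$
Let $\gamma_0=\{|\xi(w)|=\xi(\alpha)\}$. This circle encloses $1$, has leftmost point $\alpha$, and lies in $|w|<1/\tau$.

**Lemma 5.**

(a) $U(z)>0$ if $|z|=\alpha$ and $z\ne\alpha$.

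(b) $U(w)<0$ if $w\in\gamma_0$ and $w\ne\alpha$.

(c) $U(w)<U(\tau^nw)$ if $w\in\gamma_0$, $n\ge1$ and $|\tau^nw|\ge\alpha$.

*Proof.* Let $\kappa(s)=s/(1-s)^2$. For $0<\theta<\pi$, put $\nu(s)=(1+2(1-\cos\theta)\kappa(s))^{-2}$. This is strictly decreasing on $[0,1)$. Direct calculation gives
$$-\partial_\theta\operatorname{Re}\phi(se^{i\theta})=s\kappa'(s)\nu(s)\sin\theta .\tag{11}$$

**Part (a).** Let $e(s)=s\alpha\kappa'(s\alpha)=\sum n^2(s\alpha)^n$. Let $\mu_0,\mu_1,\mu$ be the probability measures on $(0,1]$ proportional to
$$e\sum_{i\ge0}\delta_{\tau^i},\qquad e\sum_{i\ge1}\delta_{\tau^i},\qquad e(s)\frac{ds}s .$$
Use (11) and $\log(1-z)=-\int_0^1\phi(sz)\,ds/s$. For some constants $c_0,c_1>0$,
$$\partial_\theta U(\alpha e^{i\theta})=\sin\theta\int\nu(s\alpha)\,\big[pc_0(\mu-\mu_0)+qc_1(\mu_1-\mu)\big](ds).$$
Here the coefficient of $\mu$ is determined by (10), which says that the total mass is zero.

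The function $\log e$ is convex in $\log s$. So the ratio of $e(\tau^i)$ to $\int_{\tau^{i+1}}^{\tau^i}e\,ds/s$ increases with $\tau^i$, while the ratio of $e(\tau^{i+1})$ to the same integral decreases. Hence $\mu_0$ stochastically dominates $\mu$ rounded up to a power of $\tau$, and $\mu_1$ is dominated by $\mu$ rounded down. The derivative is therefore positive.

**Parts (b) and (c).** On $\gamma_0$ write $\omega=1/\xi(w)=\beta e^{i\theta}$, where $\beta=1/\xi(\alpha)<1$. Put $s_i=1-1/[i]$, so that $s_1=0$ and $s_i\uparrow\tau$. For $i\ge1$,
$$w=\frac{1-\omega}{1-\tau\omega},\qquad 1-w=\frac{(1-\tau)\omega}{1-\tau\omega},\qquad 1-\tau^iw=(1-\tau^i)\frac{1-s_i\omega}{1-\tau\omega},$$
$$(1-\tau)\phi(w)=\omega^{-1}-1,\qquad(1-\tau)\phi(\tau^iw)=\text{const}-\frac{\tau^i}{[i]^2}\,\frac{\omega}{1-s_i\omega}.$$
Define the linear functional
$$J_n(V)=\frac{p}{\beta^2}V(0)-p\sum_{i=1}^{n-1}\frac{\tau^i}{[i]^2}V(s_i)+\frac q\tau\sum_{i=1}^n\frac{\tau^i}{[i]^2}V(s_i)+j'\int_0^{s_n}V .$$
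With $V_0(s)=\kappa'(\beta s)$ and $V_\theta(s)=V_0(s)\nu(\beta s)$, formula (11) gives
$$-\partial_\theta[U(w)-U(\tau^nw)]=\beta\sin\theta\,J_n(V_\theta),\qquad
-\partial_\theta U(w)=\beta\sin\theta\Big[J_\infty(V_\theta)-m\int_\tau^1V_\theta\Big].\tag{12}$$

*Claim.* Suppose $V(s)=\kappa'(s)h(\kappa(s))$, where $h$ is nonnegative, nonincreasing and convex on $[0,\kappa(\tau)]$. Then $J_n(V)\ge0$.

Put $X_i=\kappa(s_i)$, $h_i=h(X_i)$, $e_i=\tau^i[i]$ and $A_i=\tau^i(2[i]-1)$. Then
$$X_{i+1}-X_i=(1+\tau)e_i,\qquad A_i=e_i+\tau^2e_{i-1},\qquad A_i+A_{i+1}=2(1+\tau^2)e_i-\tau^i(1-\tau).$$
Since $j'\ge p-q$ and $\beta<1$, it suffices to prove
$$\sum_{i=1}^{n-1}A_ih_i-h_1\ \le\ \int_0^{X_n}h\ \le\ \frac1\tau\sum_{i=1}^nA_ih_i .$$
For the left inequality, note that $A_1=\tau$ and $A_i+A_{i+1}\le2(X_{i+1}-X_i)$. So the intervals with centre $X_i$ and length $A_i$, for $2\le i<n$, are disjoint and lie in $[0,X_n]$. Apply Jensen's inequality on each. For the right inequality, convexity and monotonicity give
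$$\int_0^{X_n}h\le\sum_{i<n}(1+\tau)e_i\frac{h_i+h_{i+1}}2\le\sum_{i<n}e_i(h_i+\tau h_{i+1})\le\frac1\tau\sum_{i\le n}A_ih_i .$$
This proves the claim.

As functions of $X=\kappa(s)$, both $s$ and $1/(1-s)=(1+\sqrt{1+4X})/2$ are increasing and concave. Hence
$$\frac{\kappa'(\beta s)}{\kappa'(s)}=\Big(\beta+\frac{1-\beta}{1+s}\Big)\Big(\beta+\frac{1-\beta}{1-s}\Big)^{-3}$$
is positive, decreasing and convex in $X$. In particular $\kappa(\beta s)$ is increasing and concave in $X$, so $\nu(\beta s)$ is decreasing and convex. Products of nonnegative decreasing convex functions are of the same kind. So the claim applies to $V_\theta$ and to $V_\theta-\nu(\beta\tau)V_0$.

By (10), $J_\infty(V_0)=m\int_\tau^1V_0$. The last bracket in (12) therefore equals
$$J_\infty\big(V_\theta-\nu(\beta\tau)V_0\big)+m\int_\tau^1\big(\nu(\beta\tau)-\nu(\beta s)\big)V_0(s)\,ds>0.$$
This proves (b).

For (c), $U(w)-U(\tau^nw)$ is nonincreasing in $\theta\in[0,\pi]$, while $|w|$ is increasing. At the point where $|\tau^nw|=\alpha$, the difference is negative by (a) and (b). ∎

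## 5. One-point asymptotics

The BBP distribution function $F_k(x;w_1,\dots,w_k)$ of [BBP] is $\det(1-\mathsf K)_{L^2(x,\infty)}$, where
$$\mathsf K(y,y')=\iint\frac{e^{W^3/3-yW}}{e^{Z^3/3-y'Z}}\prod_i\frac{Z-w_i}{W-w_i}\,\frac{dW\,dZ}{W-Z}.$$
Both contours run upwards. The $W$ contour has directions $\pm\pi/3$ and passes to the left of the $w_i$. The $Z$ contour has directions $\pm2\pi/3$ and lies to its left. Put
$$\mathsf F_{t,u,b}(r)=F_k\big(t^{-1/3}(r+u^2/t);\ t^{1/3}(b_1-u/t),\dots,t^{1/3}(b_k-u/t)\big).$$

**Proposition 6.** Fix $t>0$, $k\ge0$ and $b_1,\dots,b_k>0$. Take $s=tT$ and $a_i=\alpha e^{\varepsilon b_i}$. Write $K=mtT+u_\varepsilon\Lambda$ and $r_\varepsilon=\varepsilon(\rho x-K-jtT)$.

(a) If $(u_\varepsilon,r_\varepsilon)\to(u,r)$, then $\Pi_K(x)\to\mathsf F_{t,u,b}(r)$.

(b) If $u_\varepsilon$ is bounded, then $1-\Pi_K(x)\le Ce^{-r_\varepsilon}+\mathrm{err}$, locally uniformly in $(\rho,t)\in(0,\infty)^2$.

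*Proof.* Take $\zeta=-\tau^{-K}$. Up to $\mathrm{err}$, both $\Pi_K$ and $\mathbb E[1/(\zeta\tau^H;\tau)_\infty]$ lie between $\mathbb P(H\ge K+\ell)$ and $\mathbb P(H\ge K-\ell)$. Changing $K$ by $2\ell$ changes $(u_\varepsilon,r_\varepsilon)$ by $o(1)$. So it suffices to treat $\det(1-\mathcal K)$. In (b) we may assume $0\le r_\varepsilon\le\varepsilon^{-1}$, since $\Pi_K$ is monotone in $x$.

**Contours.** Near $\alpha$, the function $G$ is the cube of a conformal coordinate, so $\{U\ne0\}$ consists of six sectors. The circles $\gamma_0$ and $|z|=\alpha$ leave $\alpha$ vertically. By Lemma 5 they do so within the sectors that contain the directions $\pm\pi/3$ and $\pm2\pi/3$, respectively.

We can therefore modify them within distance $O(\delta)$ of $\alpha$ to obtain contours $\gamma\subset\{|w|\ge\alpha\}$ and $\Sigma\subset\{|z|\le\alpha\}$ with these properties:

* In the coordinate $\log(w/\alpha)$, $\gamma$ contains the wedge $e^{\pm i\pi/3}[0,\delta]$, and $\Sigma$ contains the wedge $-\varepsilon+e^{\pm2\pi i/3}[0,\delta]$.
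* Off the wedges, $U\le-c$ on $\gamma$ and $U\ge c$ on $\Sigma$, where $c=c(\delta)>0$.

We choose first $\delta$ and then $d$ small, both independent of $\varepsilon$.

**The kernel near $|v|=\alpha$.** We have $F(w)=g(w)/g(\tau w)$, where
$$g(w)=\frac{(1-w)^xe^{sE(w)}}{(\tau w;\tau)_\infty}\prod_i\frac{(w;\tau)_\infty}{(w/a_i;\tau)_\infty}.$$
Put $e^{\Phi(w)}=w^Kg(w)/(\alpha^Kg(\alpha))$. For $|v|<\alpha$, equation (9) reads
$$(\psi_{w'}/g)(v)-\zeta\,(\psi_{w'}/g)(\tau v)=(c_{w'}/g)(v).$$
Comparing Taylor coefficients gives, for $|v|<(\alpha-d)/\tau$,
$$\mathcal K(v,w')=g(v)\sum_{n\ge0}\frac{\zeta\tau^nv^n}{1-\zeta\tau^n}\,[z^n]\frac{c_{w'}(z)}{g(z)} .$$

Let $\vartheta(y)=\sum_{n\in\mathbb Z}\tau^ny^n/(1+\tau^n)$ for $1<|y|<1/\tau$. The function $\vartheta(y)-1/(y-1)$ extends holomorphically to $\tau<|y|<1/\tau$. Write the coefficients above as integrals over a circle, sum, and deform the circle to $\Sigma$. For $v$ in the annulus $\mathbb A=\{\tau^{2/3}\alpha\le|v|\le\tau^{-2/3}\alpha\}$, this gives
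$$\mathcal K(v,w')=\mathcal I(v)-c_{w'}(v)\mathbf 1\{v\text{ inside }\Sigma\},\qquad
\mathcal I(v)=-\oint_\Sigma\frac{e^{\Phi(v)-\Phi(z)}\vartheta(v/z)}{z(w'-z)}\,dz.\tag{13}$$

For $v$ on or outside $\gamma$, we have
$$|\zeta F(v)|\le e^{tT(U(v)-U(\tau v))+O(\varepsilon^{-2})},\qquad\text{and}\qquad|\mathcal I(v)|\le e^{tTU(v)+O(\varepsilon^{-2})}\ \text{ if }v\in\mathbb A.\tag{14}$$
The second bound also holds near $\Sigma$, since a Cauchy integral over $\Sigma$ is bounded by a constant times the Lipschitz norm of its density.

**Points off the wedge.** Let $w\in\gamma$ lie off the wedge. We show that $|\mathcal K(w,w')|\le e^{-cT}$ uniformly in $w'$. If $|w|<\alpha/\sqrt\tau$, this follows from (13) and (14).

Otherwise let $n\ge1$ be minimal with $|\tau^nw|<\alpha/\sqrt\tau$. This $n$ is bounded. Iterate $\mathcal K=\zeta F\mathcal M(c_{w'}+\chi\mathcal K)$ a total of $n$ times. The $i$th step evaluates functions within $O(d)$ of $\tau^iw$, and the averages of $|c_{w'}|$ are bounded. At the last step (13) gives
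$$|\psi_{w'}|\le\chi|\mathcal I|+|c_{w'}|\,\mathbf 1\{\text{outside }\Sigma\}.$$
The exponents in (14) telescope, so
$$|\mathcal K(w,w')|\le e^{O(dT+\varepsilon^{-2})}\Big(e^{tTU(w)}+\sum_ie^{tT(U(w)-U(\tau^iw))}\Big).$$
The sum is over those $i\ge1$ with $|\tau^iw|\ge\alpha-O(\delta+d)$. By Lemma 5(c) and compactness, these exponents are uniformly negative when $\delta$ and $d$ are small. This proves the bound.

**Points on the wedge.** On both wedges, (10) and Taylor expansion give
$$\Phi(\alpha e^{\varepsilon W})=\frac{tW^3}3-u_\varepsilon W^2-r_\varepsilon W-\sum_i\log\Big(1-\frac W{b_i}\Big)+O\big(\varepsilon|W|+\varepsilon|W|^4+\varepsilon|r_\varepsilon||W|^2\big).$$
If $w=\alpha e^{\varepsilon W}$ and $z=\alpha e^{\varepsilon Z}$ lie on the two wedges, then $\operatorname{Re}(W-Z)\ge1$. Hence, uniformly in $w'\in\gamma$,
$$\varepsilon|\mathcal K(w,w')|\le Ce^{-r_\varepsilon-c|W|^3}+e^{-cT}.$$
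Hadamard's inequality now proves (b). All the choices above rest on strict inequalities on compact sets, so they can be made locally uniformly in $(\rho,t)$.

In case (a), the same bound allows us to take limits in the Fredholm series. The minus sign in (13) cancels against the downward orientation of $\gamma$ at $\alpha$. The limiting kernel is
$$\int\frac{e^{tW^3/3-uW^2-rW}}{e^{tZ^3/3-uZ^2-rZ}}\prod_i\frac{Z-b_i}{W-b_i}\,\frac{dZ}{(W-Z)(W'-Z)} .$$
Write $1/(W-Z)=\int_0^\infty e^{-y(W-Z)}dy$ and use $\det(1-AB)=\det(1-BA)$. Shifting the variables by $u/t$ and rescaling gives $\mathsf F_{t,u,b}(r)$. ∎

## 6. Test configurations and a growth bound

All Brownian motions below have variance $2$ per unit time. For independent $B_i$ with drifts $-2b_i$, define
$$\mathsf B_b(u)=\max_{0=u_0\le\dots\le u_k=u}\sum_{i=1}^k\big(B_i(u_i)-B_i(u_{i-1})\big),$$
with $\mathsf B_b(u)=-\infty$ for $u<0$. If $k=0$, let $\mathsf B_b$ be $0$ at the origin and $-\infty$ elsewhere. A test *has parameters $b$* if its sweeps have $a_i=\alpha e^{\varepsilon b_i}$.

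**Lemma 7.** Let $k\ge1$ and $b_i\ge1$. Recentred at its base, the profile of a forward test with parameters $b$ converges in law to $\mathsf B_b$, locally uniformly on $[0,\infty)$ over the available labels. It is at most $C_\varepsilon-(2\min b_i-1)u$, with $C_\varepsilon$ tight. For $k=0$, such a bound holds with any fixed slope.

*Proof.* Consider one sweep $Y\to Z$. Particle $n$ cannot be placed before the pointer reaches $s_n=z_{n-1}\vee y_n$. From then on each trial succeeds with probability $\pi_A\in[\pi_1,a]$, and $a-\pi_A\le\tau^A$.

Generate these trials from independent uniform variables. Let $g_n$ be the number of them before the first one that is at most $a$. The $g_n$ are independent geometric variables, with mean $(1-a)/a$ and variance $(1-a)/a^2$. Outside an event of probability $\mathrm{err}$, the following hold for all $n$:

* $g_n\le z_n-s_n\le\ell$;
* $z_n=z_{n-1}+g_n$ if $n+\ell\le n_+$ and $z_{n-1}\ge y_{n+\ell}$.

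By the first property, each sweep increases gaps by at most $\ell$. So $y_i^+=y_i+O(\ell^2)$ for the finite particles. Consider the last $i\le n$ with $z_{i-1}<y_i^+$. At that index $z_i\le y_i+O(\ell^2)$, and all but at most $\ell$ of the later increments equal the corresponding $g$. Together with the first property, this gives
$$z_n=\max_{i\le n}(y_i+g_i+\dots+g_n)+O(\ell^2).$$
So the test is within $O(\ell^2)$ of last passage percolation across $k$ geometric walks.

For the $i$th sweep, the walk $\varepsilon\sum_{0<n\le u\Lambda}(\rho g_n-1)$ has drift $-2b_i+o(1)$ and variance $2+o(1)$. Donsker's theorem gives the convergence. By Kolmogorov's inequality on dyadic intervals, each centred walk is at most $C_\varepsilon+u/(4k)$ in absolute value. This gives the bound. The case $k=0$ is immediate. ∎

**Lemma 8.** Let $M\in\mathbb R$ and $t>0$. If $\mathfrak h_0^\varepsilon(u)\le C_\varepsilon+M|u|$ with $C_\varepsilon$ tight, then $\mathfrak h^\varepsilon_t(u)\le C'_\varepsilon+(M+1)|u|$ with $C'_\varepsilon$ tight.

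*Proof.* Condition on the initial configuration $Y$, and translate it so that we may take $C_\varepsilon=0$. Let $Z$ be the largest configuration whose time-$t$ profile is at most $R+(M+1)|u|$, where $R>0$. Put
$$\mathcal P(Y,Z)=1-\mathbb ED(Y_{tT},Z)=1-\mathbb ED(Y,Z^*_{tT}).$$
This is at least $\mathbb P(Y_{tT}\not\le Z)$. We show that $\mathcal P(Y,Z)\le Ce^{-cR}+\mathrm{err}$.

**Reduction to tests.** Split $I$ into windows of $\lfloor\Lambda\rfloor$ labels, the last one possibly shorter. For a window $J'$, let $Z_{J'}$ be the largest configuration that agrees with $Z^-$ on $J'$.

For each pair of windows $J,J'$ we will choose a forward test $Y^{J,J'}$ with base label $\min J$, and an independent dual test $Z^{J,J'}$ with base label $(\max J'+\ell)\wedge n_+$. We require each of the events
$$\{Y^{J,J'}\ge Y^+\text{ on }J\},\qquad\{Z^{J,J'}\le(Z_{J'})^-\}$$
to have probability at least $1/2$. By (3), for every fixed configuration $X$ and up to $\mathrm{err}$,
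$$1-D(X,Z)\le\sum_{J'}[1-D(X,Z_{J'})],\qquad 1-D(Y,X)\le2\sum_J\mathbb E[1-D(Y^{J,J'},X)],$$
$$1-D(X,Z_{J'})\le2\,\mathbb E[1-D(X,Z^{J,J'})].$$
Apply these in turn, each time using (4) to put the evolution on $X$. Then (7) gives
$$\mathcal P(Y,Z)\le4\sum_{J,J'}\big(1-\Pi_K(x)\big)+\mathrm{err}.\tag{15}$$
Here $K-\ell-1$ is the difference of the base labels, and $x$ is the difference of the base positions.

Let $y$ be the location of $J$ at time $0$, let $u$ be the location of $J'$ at time $t$, and put $\Delta=|u-y|$. Then $K=mtT+(u-y+O(1))\Lambda$. Place the two bases at profile heights $M|y|+S$ and $R+(M+1)|u|-S$, with $S$ to be chosen. Then
$$\varepsilon(\rho x-K-jtT)\ge R+|u|-|M|\Delta-2S-C.\tag{16}$$
The function $m(\cdot)$ is strictly increasing, with $m(0)=0$. We choose $0<m_0<m_1$ in its range below.

**Middle range: $m_0tT\le K\le m_1tT$.** Define $\tilde\rho$ by $m(\tilde\rho)tT=K$. Then $|\tilde\rho-\rho|\asymp\varepsilon|u-y+O(1)|$. Give each test one sweep, with parameter $e^\varepsilon\tilde\rho/(1+\tilde\rho)$. Its gaps dominate independent geometric variables of mean $1/\rho+O(\varepsilon(1+\Delta))$. So $S=C(1+\Delta)$ meets our requirement, by Kolmogorov's inequality.

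Apply Proposition 6(b) at density $\tilde\rho$, with the same $\varepsilon$ and the same unscaled time $tT$. Its parameter $r_\varepsilon$ is
$$\frac{\tilde\rho}\rho\Big[\varepsilon(\rho x-K-jtT)+\varepsilon tT\big(j(\rho)-j(\tilde\rho)-j'(\tilde\rho)(\rho-\tilde\rho)\big)\Big].$$
Since $j''>0$, the second term in the bracket is at least $c\Delta^2-C$. Thus
$$1-\Pi_K(x)\le Ce^{-c(R+|u|+\Delta)}+\mathrm{err}.$$
These terms sum to at most $Ce^{-cR}+\mathrm{err}$.

In the other ranges use no sweeps and $S=C/\varepsilon$. Then (16) gives
$$\rho x\ge K+jtT-C\varepsilon(|K|+T).$$

**Lower range.** If $K\le0$, then $\Pi_K=1$. Choose $\rho_0>0$ with $j'(\rho_0)<j(\rho)/\rho$, and put $m_0=m(\rho_0)$. For $0<K<m_0tT$ we have $x\ge(j'(\rho_0)+c)tT$. Proposition 6(b) at density $\rho_0$ gives $\Pi_K(x)\ge\Pi_{\lceil m_0tT\rceil}(x)\ge1-\mathrm{err}$.

**Upper range.** Convexity gives $m(\tilde\rho)\ge2\rho j'(\tilde\rho)-j(2\rho)$ for all $\tilde\rho$.

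If $p=0$, then $j$ is bounded and strictly decreasing, so $j'(\infty)=0$. We may therefore take $m_1>-j(\rho)$. For $K>m_1tT$ we get $x\ge0$, and $\Pi_K(x)=1$ because particles only move left.

If $p>0$, then $j'(\infty)=\infty$ by (1), so $m_1$ can be as large as we wish. For $K>m_1tT$ we then have $x\ge K/(2\rho)$. By (6) and $\mathbb E\tau^H=1-\Pi_1(x)$,
$$1-\Pi_K(x)\le C\tau^{-K}\,\mathbb P\big(\mathrm{Poisson}(tT)>K/(2\rho)\big)\le Ce^{-K}.$$

There are polynomially many terms in (15), so the lower and upper ranges contribute $\mathrm{err}$. ∎

## 7. Two Brownian lemmas

We use the following known results. Here $\mathsf H$ is Hermitian Brownian motion whose diagonal entries have variance $2$.

**(B1)** As a process, $\mathsf B_b(u)$ has the law of $\lambda_{\max}(\mathsf H(u)-2u\operatorname{diag}b)$. See [OY, BBO] and [Vi, §2].

**(B2)** For $z_1\le\dots\le z_k$, let $\mathsf R_z(s)$ be the maximum over $i$ of $z_i$ plus the last passage time on $[0,s]$ across driftless Brownian motions numbered $i,\dots,k$. Take a uniform Gelfand–Tsetlin pattern with top row $\nu$, and let $z_i$ be the largest entry of its $i$th row. Then $\mathsf R_z$ has the law of $\lambda_{\max}(\operatorname{diag}\nu+\mathsf H(\cdot))$ [Wa, AOW].

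**(B3)** In dimension $d\to\infty$, we have $\lambda_{\max}(\mathsf H(y))\le2\sqrt{2dy}+o(1)(1+y)$ for all $y\ge0$, where $o(1)\to0$ in probability [DV, Proposition 4.3]. For fixed $y$, $\lambda_{\max}(\mathsf H(y))-2\sqrt{2dy}\to0$ in probability.

**(B4)** Add $\sqrt n\operatorname{diag}(\theta_1,\dots,\theta_k,0,\dots,0)$ to an $n\times n$ GUE matrix, where $n^{1/3}(1-\theta_i)\to w_i$. Then $n^{1/6}(\lambda_{\max}-2\sqrt n)$ converges in law to $F_k(\cdot;w)$. See [BBP, Theorem 1.2] and [BV, Theorems 1.2 and 1.3].

**(B5)** Let $\mathcal S_n(y,u)+n^{2/3}$ be the last passage time on $[y,n^{1/3}/2+u]$ across $n$ Brownian motions of drift $-2n^{1/3}$. Then $\mathcal S_n\Rightarrow\mathcal L(\cdot,0;\cdot,1)$ locally uniformly. The landscape is continuous, has independent increments, and satisfies metric composition and $1{:}2{:}3$ scaling. For fixed $t$, the law of $\mathcal L(y,0;u,t)$ is invariant under $(y,u)\mapsto(-u,-y)$, and
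$$|\mathcal L(y,0;u,t)+(u-y)^2/t|\le C\log^2(2+|y|+|u|)$$
with $C$ random and finite [DOV].

The next two lemmas are versions of results of Virág [Vi]. We prove the forms that we need. The second proof follows his, including the inversion idea of Dieker and Warren [DW].

**Lemma 9.** Let $b,b'$ have positive entries, and let $\mathsf B_b,\mathsf B'_{b'},\mathcal L$ be independent. Then
$$\sup_{y,u}\{\mathsf B_b(y-a)+\mathcal L(y,0;u,t)+\mathsf B'_{b'}(a'-u)\}$$
has distribution function $\mathsf F_{t,a'-a,(b,b')}$.

*Proof.* By scaling take $t=1$. With $\mathcal S_n$ in place of $\mathcal L$, the supremum is a single centred Brownian last passage time. By (B1) and (B4), its law converges to the stated one.

By (B5), it remains to show that the maximizers are tight. For $y\ge a$ and $u\le a'$, crossing of paths gives
$$\mathcal S_n(y,u)\le\mathcal S_n(y,a')+\mathcal S_n(a,u)-\mathcal S_n(a,a').$$
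For one driftless Brownian motion $B$, the variables $\sup_{y\ge a}\{B(y-a)+\mathcal S_n(y,a')\}$ are tight, again by (B1) and (B4). So for every $\eta>0$ we have $\mathcal S_n(y,a')\le C_n+\eta|y|$ with $C_n$ tight. The same argument bounds $\mathcal S_n(a,u)$. Since $\mathsf B_b$ and $\mathsf B'_{b'}$ decay linearly, the maximizers are tight. ∎

**Lemma 10.** Let $A$ be a random upper semicontinuous function and $A'$ a random continuous function. Assume both are at most $C+M|u|$, with $C$ random and $M\ge0$ constant. Let $b_*>M$. Suppose that, for a set of $a$ unbounded above,
$$\sup_u\{A(u)+\mathsf B_b(a-u)\}\overset d=\sup_u\{A'(u)+\mathsf B_b(a-u)\}$$
for all $k\ge1$ and $b\in(b_*,\infty)^k$, where $\mathsf B_b$ is independent of $A$ and $A'$. Then $A\overset d=A'$.

*Proof.* Fix such an $a$. Put $\widehat{\mathsf R}_z(y)=y\mathsf R_z(1/y)$ and $\widehat{\mathsf R}_z(0)=0$. By (B1), (B2) and time inversion of $\mathsf H$, the process $\mathsf B_b$ has the law of $\widehat{\mathsf R}_z$, where $z$ comes from a uniform pattern with top row $-2b$.

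**Removing the randomness of $z$.** Let $h$ be continuous on $[-\infty,\infty]$, and put
$$w(z)=\mathbb Eh\Big(\sup_{y\ge0}\{A(a-y)+\widehat{\mathsf R}_z(y)\}\Big)-\mathbb Eh\Big(\sup_{y\ge0}\{A'(a-y)+\widehat{\mathsf R}_z(y)\}\Big).$$
This is continuous on $\{z_1\le\dots\le z_k<-2b_*\}$. Its integral $V(\nu)$ over the patterns with top row $\nu$ vanishes whenever $\nu_1<\dots<\nu_k<-2b_*$.

We show by induction on $k$ that this forces $w=0$, for any continuous $w$ and any upper bound in place of $-2b_*$. The case $k=1$ is trivial. Fix $\nu_k$. Let $V'(\mu)$ be the integral of $w(\cdot,\nu_k)$ over the patterns with top row $\mu\in\mathbb R^{k-1}$, extended antisymmetrically in $\mu$. By antisymmetry,
$$0=V(\nu)=\int_{\nu_1}^{\nu_2}\!\!\cdots\int_{\nu_{k-1}}^{\nu_k}V'=\int_{\nu_1}^{\nu_k}\!\!\cdots\int_{\nu_{k-1}}^{\nu_k}V'.$$
Differentiating in $\nu_1,\dots,\nu_{k-1}$ gives $V'=0$, and the induction hypothesis applies.

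**Finite-dimensional distributions.** Fix $0<y_1<\dots<y_n$ and reals $c_1,\dots,c_n$. For large $R$ put
$$d_i=\Big\lfloor\frac{(R+c_i)^2}{2y_i}\Big\rfloor,\qquad \zeta_i=-\sqrt{2d_i/y_i},\qquad d_{n+1}=0.$$
Then $d_1>\dots>d_n$ and $\zeta_1<\dots<\zeta_n<-2b_*$. Let $z$ consist of $d_i-d_{i+1}$ copies of $\zeta_i$, for each $i$. Then
$$\widehat{\mathsf R}_z(y)=\max_i\{\zeta_iy+\lambda^{(i)}(y)\},$$
where $\lambda^{(i)}$ has the law of $\lambda_{\max}(\mathsf H)$ in dimension $d_i$. Also
$$\zeta_iy+2\sqrt{2d_iy}=R+c_i+o(1)-|\zeta_i|\big(\sqrt y-\sqrt{y_i}\big)^2 .$$
By (B3), upper semicontinuity and the growth bound,
$$\sup_{y\ge0}\{A(a-y)+\widehat{\mathsf R}_z(y)\}-R\to\max_i\{A(a-y_i)+c_i\}$$
in probability as $R\to\infty$. The same holds for $A'$. Since $w=0$ and $a$ can be arbitrarily large, $A$ and $A'$ have the same finite-dimensional distributions.

**Continuity of $A$.** The restriction of $A$ to $\mathbb Q$ therefore extends to a continuous function $A^\circ\overset d=A'$. Upper semicontinuity gives $A\ge A^\circ$. For $k=1$, the suprema formed with $A$ and with $A^\circ$ are ordered and have the same law, so they agree almost surely.

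Suppose $A(u_0)-A^\circ(u_0)=2\eta>0$ for some $u_0<a$. By the support property of Brownian motion, with positive conditional probability $A^\circ+\mathsf B_b(a-\cdot)$ is within $\eta$ of its supremum at $u_0$. On that event the two suprema differ. Hence $A=A^\circ$ almost surely. ∎

## 8. Proofs of the main theorems

Let $A$ be a random continuous function. Say that $A_\varepsilon\to A$ *regularly* if $A_\varepsilon\Rightarrow A$ in the hypograph topology and, on a Skorokhod representation, $A_\varepsilon(u_\varepsilon)\to A(u)$ in probability for every deterministic sequence $u_\varepsilon\to u$. Fix $t\in(0,t_*)$.

**Lemma 11.** Let $Y$ be initial data satisfying the hypothesis of Lemma 8. Let $A$ be a random continuous function with $A(u)\le C+M'|u|$, where $C$ is random and $M'$ is constant. Suppose there is $b_*$ such that
$$\mathbb ED(Y_{tT},Z)\to\mathbb P\Big(\sup_u\{A(u)+\mathsf B_b(a-u)\}\le r\Big)\tag{17}$$
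whenever the following hold:

* $Z$ is an independent dual test with $k\ge0$ parameters $b_i>b_*$;
* the location and height of its base at time $t$ tend to $a$ and $r$;
* $r$ is a continuity point of the right side.

Then $\mathfrak h^\varepsilon_t\to A$ regularly.

*Proof.* We may increase $b_*$. The space of upper semicontinuous functions with values in $[-\infty,\infty]$ is compact. Let $\tilde A$ be a subsequential limit of $\mathfrak h_t^\varepsilon$. By Lemma 8 it satisfies a linear bound as in Lemma 10.

For any function, the set of $a$ where its value exceeds its left limsup is countable. So for Lebesgue-almost every $a$, we have $\tilde A(a)=\limsup_{u\uparrow a}\tilde A(u)$ almost surely. Fix such an $a$ and take $k\ge1$.

Let $G_\varepsilon$ be $r$ minus the profile of $Z$, or of $Z^-$. In both cases, Lemmas 7 and 8 localize the supremum and give
$$\sup(\mathfrak h^\varepsilon_t+G_\varepsilon)\Rightarrow\sup_u\{\tilde A(u)+\mathsf B_b(a-u)\}.$$
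By (3) and (17), the hypothesis of Lemma 10 holds for $\tilde A$ and $A$. This proves hypograph convergence.

Next use (17) with $k=0$ and the base labels $n(t,u_\varepsilon)$ and $n(t,u_\varepsilon)-\ell$. By (3), $\mathfrak h^\varepsilon_t(u_\varepsilon)\Rightarrow A(u)$. On a Skorokhod representation we also have $\limsup\mathfrak h^\varepsilon_t(u_\varepsilon)\le A(u)$. Taking expectations of the arctangents shows that the convergence holds in probability. ∎

### Proof of Theorem 1

By adding particles at $-\infty$, we may assume $n_-\le-mt_*T$. We may also assume $M\ge0$.

**Step 1: test data.** Let $Y$ be a forward test with parameters $b_i\ge1$, whose base has limiting location $a_0$ and height $0$. By (7), Proposition 6(a) and Lemma 9, condition (17) holds with
$$A(u)=\sup_y\{\mathsf B_b(y-a_0)+\mathcal L(y,0;u,t)\}.$$
By Lemmas 7 and 11, $\mathfrak h^\varepsilon_t\to A$ regularly.

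Now apply the reflection $(n,x)\mapsto(\lfloor mtT\rfloor-n,\lfloor j'tT\rfloor-x)$. It exchanges the two dynamics and the two kinds of test. Up to $o(1)$, it exchanges time-$0$ and time-$t$ profiles and changes the signs of their arguments and values.

Let $Z$ be a dual test as in Lemma 11, with $b_*=M+2$. Let $B_\varepsilon$ be $r$ minus the time-$0$ profile of $Z^*_{tT}$. By the reflection and the symmetry in (B5),
$$B_\varepsilon\to B\ \text{ regularly},\qquad B(y)=\sup_u\{\mathcal L(y,0;u,t)+\mathsf B_b(a-u)\}.$$
By Lemmas 7 and 8, $B_\varepsilon(y)\le C'_\varepsilon-(M+1)|y|$ with $C'_\varepsilon$ tight.

**Step 2: deterministic data.** Let $Y$ be deterministic and satisfy the hypotheses of the theorem. Let $f_\varepsilon$ and $f_\varepsilon^+$ be the profiles of $Y$ and $Y^+$. Both converge to $f$. By (3) and (4),
$$\mathbb P\big(\sup(f^+_\varepsilon+B_\varepsilon)\le r\big)-\mathrm{err}\le\mathbb ED(Y_{tT},Z)\le\mathbb P\big(\sup(f_\varepsilon+B_\varepsilon)\le r\big).$$

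Both suprema converge in law to $\sup(f+B)$. The upper bound follows from hypograph convergence and the growth bounds. For the lower bound, take a countable dense subset $\{(y_i,f(y_i))\}$ of the finite part of the graph of $f$. Choose deterministic $y_i^\varepsilon\to y_i$ with $f_\varepsilon(y_i^\varepsilon)\to f(y_i)$, and similarly for $f_\varepsilon^+$. Regularity gives $B_\varepsilon(y_i^\varepsilon)\to B(y_i)$ in probability. Since $B$ is continuous, $\sup_i\{f(y_i)+B(y_i)\}=\sup(f+B)$.

Finally, $\sup(f+B)=\sup_u\{\mathfrak h_t(u)+\mathsf B_b(a-u)\}$. So (17) holds with $A=\mathfrak h_t$, and $\mathfrak h_t^\varepsilon\to\mathfrak h_t$ regularly.

**Step 3: random data and several times.** For random data, pass to a subsequence along which $(\mathfrak h_0^\varepsilon,C_\varepsilon)$ converges in law. Take a Skorokhod representation and apply Step 2 conditionally.

At time $t_1T$, recentre labels by $\lfloor mt_1T\rfloor$ and positions by $\lfloor j't_1T\rfloor$. By the one-time result and Lemma 8, the recentred configuration satisfies the hypotheses of the theorem with $t_*-t_1$ in place of $t_*$. The same conditional argument shows that the conditional law of the next profile converges. The Markov properties of the MADM and of (2) complete the proof by induction. ∎

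### Proof of Theorem 2

We use the characterization of Dauvergne and Zhang [DZ, Theorem 1.1 and the remark after it]. Let $\mathcal N(y,s;u,t)$ be a real random field indexed by $s<t$ and $y,u$, all in a countable dense subset of $\mathbb R$. It extends to a directed landscape if:

1. $\mathcal N(y,s;u,t)\ge\mathcal N(y,s;z,r)+\mathcal N(z,r;u,t)$ for $s<r<t$;
2. its increments over consecutive time intervals are independent;
3. for each fixed $(y,s)$, the field $\mathcal N(y,s;\cdot,\cdot)$ has the finite-dimensional distributions of $\mathcal L(y,s;\cdot,\cdot)$.

We first check that the label coupling preserves order. Let $X\le X'$, and suppose the right clock of label $n$ rings. A jump replaces $x_i$ by $x_i\vee(x_n+1)$ for $i\ge n$. This cannot violate the order if $x_n<x'_n$. If $x_n=x_n'$, the group sizes satisfy $k\ge k'$. Then $r_k\le r_{k'}$, so a jump in $X$ forces one in $X'$. Left jumps are symmetric.

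The coupling also commutes with translations of $\mathbb Z$. Every configuration $X$ dominates the one with the labels $\ge n$ at $x_n$ and the others at $-\infty$. Hence $\mathcal L^\varepsilon$ satisfies condition 1 exactly, and
$$\mathfrak h^\varepsilon_t(u)\ge\mathfrak h^\varepsilon_s(y)+\mathcal L^\varepsilon(y,s;u,t).\tag{18}$$
Condition 2 follows from the independence of the clocks. Theorem 1 gives tightness, and condition 3 for every subsequential limit. Thus $\mathcal L^\varepsilon\Rightarrow\mathcal L$.

Let $(\mathcal L,\tilde{\mathfrak h})$ be a joint subsequential limit, for one of the initial conditions. By Theorem 1, $\tilde{\mathfrak h}$ has the law of (2). By (18) and continuity in $y$,
$$\tilde{\mathfrak h}_t(u)\ge\tilde{\mathfrak h}_s(y)+\mathcal L(y,s;u,t)\qquad(y\in\mathbb R,\ 0<s<t).$$
The variable $\tilde{\mathfrak h}_s(y)$ stochastically dominates $f(y)+s^{1/3}\mathcal L(0,0;0,1)$. Letting $s\downarrow0$ gives $\tilde{\mathfrak h}_t(u)\ge f(y)+\mathcal L(y,0;u,t)$ almost surely, for each $y$.

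Take the supremum over a countable dense subset of the graph of $f$. It follows that $\tilde{\mathfrak h}_t(u)$ is at least the right side of (2). The two have the same law, so they are equal almost surely. This holds for each initial condition, which proves the joint convergence. ∎
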